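\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{sl}{}{}{\slshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}\thmnote{#3}}
\newtheoremstyle{up}{}{}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}\thmnote{#3}}
\theoremstyle{sl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{res*}{}
\theoremstyle{up}
\newtheorem{pg}[thm]{}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\TTor}{\widehat{\operatorname{Tor}}{}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
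\newcommand{\Gdim}{\operatorname{G-dim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\go}[2]{\xrightarrow{\;#1\,|\,#2\;}}
\newcommand{\stars}{\begin{center}$*\ *\ *$\end{center}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Finiteness of Gorenstein dimensions is undecidable]
{Finiteness of Gorenstein dimensions is undecidable --- A tiling
construction\\ with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over a commutative artinian local ring, one computation tells whether a
finitely generated module has finite projective dimension. We prove that
for the Gorenstein dimensions no algorithm can do this, not even over one
fixed ring with $2^{30}$ elements.

The proof encodes the periodic tiling problem in modules. The same
construction shows that the conditions defining total reflexivity can be
made to fail in any set of degrees that is decidable in linear space and
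has no isolated points.
\end{abstract}

\maketitle

\section*{Introduction}

Much of the usefulness of the classical homological dimensions comes from
the ease with which their finiteness is tested. A finitely generated
module $M$ over a commutative noetherian local ring $R$, with residue
field $k$ and depth $d$, has finite projective dimension precisely when
the single module $\Tor^R_{d+1}(M,k)$ vanishes.

No such test is known for the G--dimension of Auslander and Bridger
\cite{AB}. The modules of G--dimension $0$, also called \emph{totally
reflexive}, are defined by infinitely many conditions,
\[
  \Ext^n_R(M,R)=0=\Ext^n_R(\Tr M,R)\quad\text{for all } n\ge 1,
\]
where $\Tr M$ is the transpose of $M$. This paper is about the question
whether these conditions can be verified effectively.
\stars
Two lines of earlier work bear on the question. Christensen, Frankild and
Holm \cite{CFH} regard the lack of practical criteria for finiteness as
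the main weakness of the theory. Over a ring with a dualizing complex they
prove that a module has finite Gorenstein projective or flat dimension if
and only if it belongs to the Auslander category $\mathsf{A}(R)$, and
finite Gorenstein injective dimension if and only if it belongs to
$\mathsf{B}(R)$. These criteria are functorial, but they still involve
homology in infinitely many degrees.

Jorgensen and \c{S}ega \cite{JS06} take up the question, cf.\
\cite[sec.~2]{AM}, whether the list of conditions is overdetermined. Over
any field that is not algebraic over a finite field, they construct an
artinian algebra for which no fixed finite part of the list suffices.
Their modules are given by explicit $2\times2$ matrices, and the degree in
which the cohomology first appears can be read off from the entries. Thus
it remained possible that the number of conditions to check could be
computed from the module, or that some different finite procedure would
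do.

We show that there is no such procedure. Let $k$ be any field, set
\[
  A=k[x_1,x_2,x_3,x_4]/(x_1^2,x_2^2,x_3^2,x_4^2,\,
  x_1x_2,x_2x_3,x_3x_4,x_4x_1,\,x_1x_3-x_2x_4),
\]
and consider the following element of $A\otimes_kA$:
\[
  c=x_1x_3\otimes1+1\otimes x_1x_3
   +x_1\otimes x_3+x_3\otimes x_1+x_2\otimes x_4+x_4\otimes x_2 .
\]
The ring $R=(A\otimes_kA)/(c)$ is local of length $30$, and its maximal
ideal satisfies $\m^4=0$. Our main result, see \eqref{thm:main} and
\eqref{cor:undec}, is:

\begin{res*}[Theorem I]
No algorithm decides, given a matrix over $R$ with coefficients in the
prime field, whether its cokernel has finite G--dimension. The same holds
for finiteness of the Gorenstein projective, injective and flat
dimensions, and for membership of $\mathsf{A}(R)$ and $\mathsf{B}(R)$.
\end{res*}

The field may have two elements. Among finite rings the exponent in
$\m^4=0$ is optimal, see \eqref{prp:cube}. Nilpotent elements are not the
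cause: finiteness of G--dimension is also undecidable over the cone on
thirty points in $\mathbb{P}^8$, see \eqref{cor:points}. As an
application we obtain, in \eqref{cor:bound}:

\begin{res*}[Theorem II]
No computable function of the length of an $R$--module bounds the number
of conditions that must be checked to establish total reflexivity. If
$k=\mathbb{F}_2$ and ZFC is consistent, then there is a matrix over $R$
whose cokernel is totally reflexive but cannot be proved so in ZFC.
\end{res*}

In the examples of \cite{JS06} the conditions fail on a half-line. Our
construction allows one to prescribe where they fail. Call an element $n$
of a set of integers \emph{isolated} if neither $n-1$ nor $n+1$ is in the
set. The next result is proved in \eqref{thm:pattern}.

\begin{res*}[Theorem III]
Assume that $k$ is not algebraic over a finite field. Let $N_+$ and $N_-$
be sets of positive integers that are decidable in linear space and have
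no isolated elements. There exist a finite dimensional commutative local
$k$--algebra $R'$ and a finitely generated $R'$--module $M$ such that, for
$n\ge1$,
\[
  \Ext^n_{R'}(M,R')\ne0\iff n\in N_+ ,\qquad
  \Ext^n_{R'}(\Tr M,R')\ne0\iff n\in N_- .
\]
\end{res*}

For instance, $\Ext^n_{R'}(M,R')$ can be non-zero exactly when $n$ or
$n-1$ is prime. Jorgensen and \c{S}ega \cite[sec.~2]{JS06} ask whether a
module over a commutative artinian ring is totally reflexive once all but
finitely many of the conditions hold. The case $N_+=\{j,j+1\}$ and
$N_-=\varnothing$ gives a negative answer. Non-commutative examples with
only two failing conditions are due to Ringel and Zhang \cite{RZ}.
\stars
All three theorems rest on one formula. To a finite automaton with output
we attach a module over a Gorenstein ring. The Tate homology of this
module measures the eigenvectors, for the eigenvalues $\pm1$, of the
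automaton as it operates on queues of fixed length.

Several ingredients are borrowed. The role of cyclic rotation in the
Hochschild homology of square-zero algebras is well known; see Cibils
\cite{Ci}. The passage from deterministic tile sets to automata is due to
Kari \cite{Ka}, and the undecidable problem we start from is that of
Mazoyer and Rapaport \cite{MR}. Jeandel and Vanier \cite{JV} relate
periods of tilings to linear space. Scalars of infinite order are used in
section~\ref{sec:pattern}, as they are in \cite{GP,JS04,JS06}. The closest
earlier undecidability results known to us are those of Anick \cite{An};
they concern Hilbert series and are based on Diophantine equations.
\stars
Section~\ref{sec:prelim} collects notation and prerequisites, and the
formula for Tate homology is proved in section~\ref{sec:tate}. Theorems I
and II are proved in section~\ref{sec:undec}, and Theorem III in
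section~\ref{sec:pattern}. The last two sections are independent of each
other.

\section{Notation and prerequisites}
\label{sec:prelim}

Throughout, $k$ is a field, unadorned tensor products are over $k$, and
$-^\vee=\Hom_k(-,k)$. Unless otherwise stated, rings are commutative local
$k$--algebras of finite dimension, and modules are finitely generated.

\begin{pg}[Total reflexivity]
\label{pg:tr}
If $M$ is the cokernel of a map $\varphi$ of finite free $R$--modules,
then $\Tr M$ is the cokernel of $\Hom_R(\varphi,R)$; it is well defined up
to free summands. The module $M$ is totally reflexive if and only if it is
a cokernel in an exact complex $C$ of finite free modules with
$\Hom_R(C,R)$ exact.

As $R$ is artinian, with dualizing module $R^\vee$, the following are
equivalent:
\begin{enumerate}
\item[(\textit{i})] $M$ is totally reflexive.
\item[(\textit{ii})] One, equivalently each, of $\Gdim_RM$,
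  $\operatorname{Gpd}_RM$ and $\operatorname{Gfd}_RM$ is finite.
\item[(\textit{iii})] $M\in\mathsf{A}(R)$.
\item[(\textit{iv})] $\operatorname{Gid}_RM^\vee$ is finite.
\item[(\textit{v})] $M^\vee\in\mathsf{B}(R)$.
\end{enumerate}
This follows from the Auslander--Bridger formula \cite{AB} and
\cite[(3.8), (4.1), (4.4) and (6.2)]{CFH}.
\end{pg}

\begin{pg}[Tate homology]
\label{pg:tate}
Let $Q$ be Gorenstein, that is, $Q\cong Q^\vee$. Every $Q$--module $X$ has
a \emph{complete resolution}: an exact complex $G$ of finite free modules
with $\Coker(G_1\to G_0)\cong X$. The complex $\Hom_Q(G,Q)$ is exact as
well. For a $Q$--module $T$ one sets
\[
  \TTor^Q_n(X,T)=\operatorname{H}_n(G\otimes_QT)\quad\text{for }n\in\ZZ.
\]
This is $\Tor^Q_n(X,T)$ for $n\ge1$, and by dimension shift it is
symmetric in $X$ and $T$ for every $n$. There are isomorphisms
\begin{align*}
  \tag{a}\operatorname{H}^n(\Hom_Q(G,T))&\cong\TTor^Q_n(X,T^\vee)^\vee,\\
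  \tag{b}\TTor^Q_n(X,T)^\vee&\cong\TTor^Q_{-n-1}(X^\vee,T^\vee).
\end{align*}
The first is adjointness. For the second, note that
$(G\otimes_QT)^\vee\cong\Hom_Q(G,Q)\otimes_QT^\vee$, and that the complex
with $\Hom_Q(G_{-n-1},Q)$ in degree $n$ is a complete resolution of
$\Hom_Q(X,Q)\cong X^\vee$.
\end{pg}

\begin{pg}[Transducers]
\label{pg:trans}
Let $Y$ be a non-empty finite set, the \emph{alphabet}. A
\emph{transducer} $\tau$ over $Y$ consists of a finite set $\Sigma$ of
\emph{states} and a function $\Sigma\times Y\times Y\times\Sigma\to k$,
the \emph{weight}. A quadruple of non-zero weight is called a
\emph{transition} and written
\[
  s\go{y}{y'}s' ;
\]
in state $s$ the machine reads $y$, writes $y'$ and passes to state $s'$.
We call $\tau$ \emph{deterministic} if all transitions have weight $1$ and
there is at most one for each pair $(s,y)$. The \emph{mirror} $\tau^t$ is
obtained by interchanging $s$ and $s'$ in every transition; the letters
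and weights are kept.

Let $U$ be the vector space with basis $\Sigma$. For $y,y'\in Y$ let
$\tau_{yy'}\colon U\to U$ be the linear map that sends $s$ to the sum of
the states $s'$, each multiplied by the weight of $(s,y,y',s')$. Thus
$(\tau^t)_{yy'}$ is the transpose of $\tau_{yy'}$.

For transducers $\sigma$ and $\tau$ over $Y$, the \emph{composite}
$\tau\sigma$ has the product set of states and is given by
\[
  (\tau\sigma)_{yy''}=\sum_{y'\in Y}\tau_{y'y''}\otimes\sigma_{yy'} .
\]
That is, $\tau$ reads what $\sigma$ writes.
\end{pg}

\begin{pg}[Runs]
\label{pg:runs}
For $n\in\ZZ$, an \emph{$n$--run} of $\tau$ is a sequence
$(s_j,y_j)_{j\in\ZZ}$ such that
\[
  s_j\go{y_j}{y_{j+n}}s_{j+1}
\]
is a transition for every $j$.

For $n\ge0$ define a weighted directed multigraph $\Gamma_n(\tau)$ with
vertex set $\Sigma\times Y^n$. For every word $y_0\cdots y_n$ and every
transition $s\go{y_0}{y_n}s'$ it has an edge, with the weight of that
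transition, from $(s,y_0\cdots y_{n-1})$ to $(s',y_1\cdots y_n)$. For
$n<0$ set $\Gamma_n(\tau)=\Gamma_{-n}(\tau^t)$. For every $n\in\ZZ$, the
doubly infinite walks in $\Gamma_n(\tau)$ correspond bijectively to the
$n$--runs of $\tau$. For $n\ge0$ this is clear. For $n<0$ it holds because
$(s_j,y_j)_j$ is a $(-n)$--run of $\tau^t$ if and only if
$(s_{1-j},y_{-j})_j$ is an $n$--run of $\tau$.

Let $\Phi_n=\Phi_n(\tau)$ be the weighted adjacency operator of
$\Gamma_n(\tau)$. Explicitly, $\Phi_0=\sum_y\tau_{yy}$, and for $n\ge1$
one has
\[
  \Phi_n(u\otimes y_1y_2\cdots y_n)
  =\sum_{y'\in Y}\tau_{y_1y'}(u)\otimes y_2\cdots y_ny' .
\]
Finally, set
\[
  h_n=h_n(\tau)=\dim_k\Ker\big(\Phi_n+(-1)^n\big)\quad\text{for }n\in\ZZ .
\]
Note that $h_n(\tau^t)=h_{-n}(\tau)$ for all $n$, including $n=0$.
\end{pg}

\begin{obs}
\label{obs:scc}
The operator $\Phi_n$ is block triangular, with one diagonal block for
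each strongly connected component of $\Gamma_n(\tau)$. A component without
edges contributes the eigenvalue $0$. A component that is a single cycle,
of length $p$ and with product of weights $\alpha$, contributes the roots
of $x^p-\alpha$. In particular, if $\tau$ has no periodic $n$--run, then
$\Phi_n$ is nilpotent and $h_n=0$.
\end{obs}

\begin{pg}[Tilings]
\label{pg:tiles}
A \emph{tile set} $W$ is a finite set of unit squares with colored edges.
A \emph{tiling} places a translate of a tile at each point of $\ZZ^2$ so
that adjacent edges have the same color. It is \emph{periodic} if it is
invariant under a subgroup of finite index in $\ZZ^2$. The set $W$ is
\emph{NW--deterministic} if for all $a,b\in W$ there is at most one tile,
denoted $g(a,b)$, that admits $a$ as its western and $b$ as its northern
neighbor. We use the following theorem of Mazoyer and Rapaport \cite{MR}:
\begin{quote}
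\textsl{It is undecidable whether a given NW--deterministic tile set
admits a periodic tiling.}
\end{quote}
Number the rows downwards, and write $z(i,r)$ for the tile in column $i$
and row $r-i$. In these coordinates, a tiling by an NW--deterministic set
is the same as a map $z\colon\ZZ^2\to W$ with
\[
  \tag{$*$} z(i,r+1)=g\big(z(i-1,r),\,z(i,r)\big)
  \quad\text{for all } i,r\in\ZZ .
\]
\end{pg}

\section{Measuring Tate homology}
\label{sec:tate}

In this section we attach a module to each transducer and express its Tate
homology in terms of the numbers $h_n$. The rings involved depend only on
the alphabet.

\begin{pg}[The rings]
\label{pg:rings}
Let $V$ be the vector space with basis $Y$, and set $S=k\oplus V$ with
$V^2=0$. Let $A$ be the commutative algebra with basis
\[
  1,\qquad y,\ y^*\quad(y\in Y),\qquad \omega ,
\]
where $yy^*=\omega$ for each $y$ and all other products of basis elements
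different from $1$ are zero. It is graded, with $\omega$ in degree $2$,
and it is Gorenstein: the coefficient of $\omega$ in $ab$ is a
non-degenerate bilinear form. It contains $S$ as a subalgebra, and there
is a retraction $\pi\colon A\to S$ that kills $\omega$ and each $y^*$.

The ring $Q=A\otimes A$ is Gorenstein. We identify $Q$--modules with
$A$--bimodules, the first factor acting from the left. Write $\Delta$ for
the bimodule $A$; one has $\Delta^\vee\cong\Delta$. Set
\[
  c=\omega\otimes1+1\otimes\omega
    +\sum_{y\in Y}(y\otimes y^*+y^*\otimes y)
  \qquad\text{and}\qquad R=Q/(c).
\]
For $a\in A$ of degree $1$, both $(a\otimes1)c$ and $(1\otimes a)c$ equal
$a\otimes\omega+\omega\otimes a$. Hence $Qc$ is a quotient of $\Delta$,
and it is isomorphic to $\Delta$ since
$(\omega\otimes1)c=\omega\otimes\omega\ne0$. Thus there is an exact
sequence
\[
  \tag{$\sharp$} 0\to\Delta\xrightarrow{\;c\;}Q\to R\to0 .
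\]
If $Y$ has two elements, then $A$ and $R$ are the rings from the
introduction. In this case $R$ has Hilbert series
\[
  (1+4t+t^2)^2-t^2(1+4t+t^2)=1+8t+17t^2+4t^3 .
\]
\end{pg}

\begin{pg}[The modules]
\label{pg:modules}
Let $\tau$ be a transducer over $Y$. Make the free left $A$--module
$X_\tau=A\otimes U$ into a bimodule by letting $\omega$ and each $y^*$ act
as zero from the right, and setting
\[
  (a\otimes u)y=\sum_{y'\in Y}ay'\otimes\tau_{yy'}(u).
\]
This is well defined because $V^2=0$. The same formula makes
$B_\tau=S\otimes U$ an $S$--bimodule, and $X_\tau=A\otimes_SB_\tau$, where
$A$ acts from the right through $\pi$. The bilinear form on $A$ and the
basis of $U$ yield an isomorphism
\[
  X_\tau^\vee\cong X_{\tau^t}.
\]
Finally, let $K_\tau$ be the kernel of the natural surjection $Q\otimes
U\to X_\tau$, and define an $R$--module by $M_\tau=R\otimes_QK_\tau$.
\end{pg}

\begin{thm}
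\label{thm:formula}
For every transducer $\tau$ over $Y$ and every $n\in\ZZ$ there is an
equality
\[
  \dim_k\TTor^Q_n(X_\tau,\Delta)=h_n(\tau)+h_{n+1}(\tau).
\]
\end{thm}

\begin{proof}
Write $X=X_\tau$ and $B=B_\tau$. The proof has four steps.

$\mathbf{1^\circ}$ We claim that
$\Tor^Q_n(X,\Delta)\cong\Tor^{S\otimes S}_n(B,S)$ for $n\ge0$. Let $P\to
B$ be a free resolution over $S\otimes S$. As a left $S$--module $B$ is
free, so $A\otimes_SP\to X$ is again a resolution. Its terms are sums of
copies of the $Q$--module $A\otimes S=Q\otimes_AS$, where $A$ maps to the
second factor of $Q$ and acts on $S$ through $\pi$. For $i\ge1$ one has
\[
  \Tor^Q_i(Q\otimes_AS,\Delta)\cong\Tor^A_i(S,A)=0,
\]
so $(A\otimes_SP)\otimes_Q\Delta$ computes $\Tor^Q(X,\Delta)$. Tensoring
with $\Delta$ identifies the left and right actions, and $\Ker\pi$ acts as
zero from the right. Therefore, this complex is isomorphic to
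$P\otimes_{S\otimes S}S$, and the claim follows.

$\mathbf{2^\circ}$ The module $\Tor^{S\otimes S}_n(B,S)$ is the homology
of the normalized Hochschild complex, which has $B\otimes V^{\otimes n}$
in degree $n$. As $V^2=0$, the differential is
\[
  b\otimes y_1\cdots y_n\longmapsto
  by_1\otimes y_2\cdots y_n+(-1)^ny_nb\otimes y_1\cdots y_{n-1}.
\]
Write $B=U\oplus(V\otimes U)$. The differential vanishes on $(V\otimes
U)\otimes V^{\otimes n}$, and for $n\ge1$ it restricts to a map
\[
  d_n\colon U\otimes V^{\otimes n}\to(V\otimes U)\otimes V^{\otimes(n-1)}.
\]
Identify the target with the source by $(y\otimes u)\otimes w\mapsto
u\otimes wy$. Then $d_n$ is $\Phi_n+(-1)^n$, so its kernel and cokernel
both have dimension $h_n$. For $n\ge1$ the homology in degree $n$ is $\Ker
d_n\oplus\Coker d_{n+1}$, which proves the theorem for these $n$. In
degree $0$ we get
\[
  \dim_k(X\otimes_Q\Delta)=\dim_kU+h_1 .
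\]

$\mathbf{3^\circ}$ The sequence \eqref{pg:rings}($\sharp$) yields
\[
  \TTor^Q_0(X,\Delta)\cong\Tor^Q_1(X,R)\cong\Ker(X\otimes_Q\Delta\to X),
\]
and the image of the last map is $cX$. The module $X$ is graded and
concentrated in degrees $0$, $1$ and $2$, and $c$ has degree $2$. Hence
$cX$ consists of the elements
\[
  c(1\otimes u)=\omega\otimes u+\sum_{y,y'}y^*y'\otimes\tau_{yy'}(u)
  =\omega\otimes(u+\Phi_0u).
\]
Thus $\dim_kcX=\dim_kU-h_0$, and the kernel has dimension $h_0+h_1$.

$\mathbf{4^\circ}$ Let $n\le-1$. By \eqref{pg:tate}(b), the space
$\TTor^Q_n(X_\tau,\Delta)$ is dual to
$\TTor^Q_{-n-1}(X_{\tau^t},\Delta)$. By what has been proved, its
dimension is $h_{-n-1}(\tau^t)+h_{-n}(\tau^t)=h_{n+1}(\tau)+h_n(\tau)$.
\end{proof}

The next corollary is only needed in section~\ref{sec:pattern}. For a
$Q$--module $X$, write $X^{\op}$ for the module obtained by interchanging
the two factors of $Q$.

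\begin{cor}
\label{cor:comp}
For transducers $\sigma$ and $\tau$ over $Y$ and $n\in\ZZ$ there is an
equality
\[
  \dim_k\TTor^Q_n(X_\tau,X_\sigma^{\op})
  =h_n(\tau\sigma)+h_{n+1}(\tau\sigma).
\]
\end{cor}

\begin{proof}
Let $F$ be a complete resolution of $\Delta$; then $F^{\op}$ is one as
well. As a left $A$--module $\Delta$ is projective and injective, so $F$
is split exact as a complex of left $A$--modules. Hence
$X_\sigma\otimes_AF$ is exact. Its terms are sums of copies of
$X_\sigma\otimes A$, which is free over $Q$, as $X_\sigma$ is free from
the left. Thus it is a complete resolution of $X_\sigma$.

For bimodules $Z$ and $Z'$, the space $Z^{\op}\otimes_QZ'$ is obtained
from $Z\otimes_AZ'$ by identifying the left and right actions. This
operation is invariant under cyclic permutation of tensor factors, so
\[
  (X_\sigma\otimes_AF)^{\op}\otimes_QX_\tau\cong
  F^{\op}\otimes_Q(X_\tau\otimes_AX_\sigma).
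\]
It is immediate from the definitions that $X_\tau\otimes_AX_\sigma\cong
X_{\tau\sigma}$. Now take homology, and apply symmetry of Tate homology
and theorem \eqref{thm:formula}.
\end{proof}

Next, we pass from $Q$ to the ring $R$.

\begin{prp}
\label{prp:descent}
Let $\tau$ be a transducer over $Y$.
\begin{enumerate}
\item[\upshape(a)] If $h_n=0$ for all $n\in\ZZ$, then the $R$--module
  $M_\tau$ is totally reflexive.
\item[\upshape(b)] If $h_1=\dots=h_{j-1}=0$ and $h_j\ne0$ for some
  $j\ge4$, then $\Ext^{j-3}_R(M_\tau,R)\ne0$.
\end{enumerate}
\end{prp}

\begin{proof}
Choose a complete resolution $G$ of $X_\tau$ with $G_0=Q\otimes U$ and the
natural augmentation, and set $C=R\otimes_QG$. Then
$M_\tau\cong\Coker(C_2\to C_1)$. The complexes $G$ and $\Hom_Q(G,Q)$ are
exact, so \eqref{pg:rings}($\sharp$) yields
\[
  \operatorname{H}_n(C)\cong\operatorname{H}_{n-1}(G\otimes_Q\Delta)
  \quad\text{and}\quad
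  \operatorname{H}^n(\Hom_R(C,R))\cong
  \operatorname{H}^{n+1}(\Hom_Q(G,\Delta)).
\]
By theorem \eqref{thm:formula} and \eqref{pg:tate}(a) it follows that
\[
  \dim_k\operatorname{H}_n(C)=h_{n-1}+h_n\quad\text{and}\quad
  \dim_k\operatorname{H}^n(\Hom_R(C,R))=h_{n+1}+h_{n+2}.
\]
This proves (a). Under the assumptions in (b) one has
$\operatorname{H}_n(C)=0$ for $2\le n\le j-1$, so $C_j\to\dots\to C_1$ is
the beginning of a free resolution of $M_\tau$. Therefore,
$\Ext^{j-3}_R(M_\tau,R)\cong\operatorname{H}^{j-2}(\Hom_R(C,R))$, and this
space has dimension $h_j$.
\end{proof}

\section{Undecidability}
\label{sec:undec}

In this section, $R$ is the ring of length $30$ that \eqref{pg:rings}
attaches to the alphabet $\{0,1\}$. An $R$--module is passed to an
algorithm as a presentation matrix whose entries are polynomials, over the
prime field, in the generators of $R$.

\begin{thm}
\label{thm:main}
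From an NW--deterministic tile set $W$ one can compute an $R$--module
$M_W$ such that the following conditions are equivalent:
\begin{enumerate}
\item[\upshape(\textit{i})] $W$ admits no periodic tiling.
\item[\upshape(\textit{ii})] $M_W$ is totally reflexive.
\item[\upshape(\textit{iii})] $\Ext^n_R(M_W,R)=0$ for all $n\ge1$.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:undec}
Each of the following properties of an $R$--module $M$ is undecidable:
total reflexivity; vanishing of $\Ext^{\ge1}_R(M,R)$; finiteness of
$\Gdim_RM$, of $\operatorname{Gpd}_RM$, of $\operatorname{Gfd}_RM$, and of
$\operatorname{Gid}_RM$; membership of $\mathsf{A}(R)$ and of
$\mathsf{B}(R)$.
\end{cor}

\begin{proof}
By \eqref{thm:main} and \eqref{pg:tr}, an algorithm for one of these
properties, applied to $M_W$ or to $M_W^\vee$, would decide whether $W$
admits a periodic tiling. This is impossible by \eqref{pg:tiles}.
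\end{proof}

\begin{cor}
\label{cor:bound}
The following hold:
\begin{enumerate}
\item[\upshape(a)] There is no computable function $\beta$ such that an
  $R$--module $M$ of length $l$ is totally reflexive whenever
  $\Ext^n_R(M\oplus\Tr M,R)=0$ for $1\le n\le\beta(l)$.
\item[\upshape(b)] Let $k=\mathbb{F}_2$. If ZFC is consistent, then there
  is a matrix over $R$ whose cokernel is totally reflexive, while ZFC does
  not prove this.
\end{enumerate}
\end{cor}

\begin{proof}
Each single Ext module can be computed by linear algebra over the prime
field, so (a) follows from \eqref{cor:undec}.

Assume that no matrix as in (b) exists. Given $M$, search simultaneously
for an $n\ge1$ with $\Ext^n_R(M\oplus\Tr M,R)\ne0$ and for a proof in ZFC
that $M$ is totally reflexive. By the assumption, one search succeeds.
They cannot both succeed, as ZFC is consistent and verifies every finite
computation. This algorithm contradicts \eqref{cor:undec}.
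\end{proof}

The proof of theorem \eqref{thm:main} requires two lemmas. The first turns
tiles into a transducer, and the second reduces the alphabet to two
letters.

\begin{lem}
\label{lem:tiles}
From an NW--deterministic tile set $W$ one can compute a deterministic
transducer $\tau$ with the following properties:
\begin{enumerate}
\item[\upshape(a)] If $W$ admits a periodic tiling, then $\tau$ has a
  periodic $n$--run for some $n\ge2$.
\item[\upshape(b)] If $\tau$ has a periodic $n$--run for some $n\in\ZZ$,
  then $W$ admits a periodic tiling.
\end{enumerate}
\end{lem}

\begin{proof}
The alphabet is $W\sqcup\{\#\}$ and the set of states is $W\sqcup W^2$.
The transitions are
\[
  a\go{b}{d}(b,d),\qquad (a,e)\go{b}{d}(b,d),\qquad (a,e)\go{\#}{\#}e ,
\]
for $a,b,e\in W$; the first two are present when $d=g(a,b)$ is defined.

(a): Let $z$ satisfy \eqref{pg:tiles}($*$) and have period $p$ in both
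variables. Concatenate the words
\[
  \#\;z(1,r)\;z(2,r)\cdots z(p,r)\qquad(r\in\ZZ).
\]
Starting in the state $z(p,r)=z(0,r)$, the transducer reads
$z(1,r)\cdots z(p,r)\,\#$, writes $z(1,r+1)\cdots z(p,r+1)\,\#$, and ends
in the state $z(p,r+1)$. This gives a periodic $(p+1)$--run.

(b): Let $(s_j,y_j)$ be an $n$--run of period $p$, and set
$J=\{j\mid y_j\ne\#\}$. A transition reads $\#$ if and only if it writes
$\#$, so $J+n=J$. The letter $\#$ is never read twice in succession. For
$j\in J$ the form of the transitions shows that
\[
  \tag{$\flat$}
  y_{j+n}=\begin{cases}
    g(y_{j-1},y_j)&\text{if } j-1\in J,\\
    g(y_{j-2+n},y_j)&\text{if } j-1\notin J.
  \end{cases}
\]
List $J$ in increasing order as $(j_i)_{i\in\ZZ}$, set $e_i=j_i-i$, and
define
\[
  z(i,r)=y_{j_i+(r-e_i)n}.
\]
Fix $i$ and $r$, and set $j=j_i+(r-e_i)n$. Then $z(i,r)=y_j$ and
$z(i,r+1)=y_{j+n}$. If $j-1\in J$, then $j_{i-1}=j_i-1$ and
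$e_{i-1}=e_i$, so $z(i-1,r)=y_{j-1}$. Otherwise $j_{i-1}=j_i-2$ and
$e_{i-1}=e_i-1$, so $z(i-1,r)=y_{j-2+n}$. In both cases ($\flat$) is the
equation \eqref{pg:tiles}($*$), so $z$ is a tiling. If a period of the run
contains $p'\ge1$ elements of $J$, then $z$ is invariant under the
independent translations $(0,p)$ and $(p',p-p')$.
\end{proof}

\begin{lem}
\label{lem:binary}
From a deterministic transducer $\tau$ one can compute an even integer
$l\ge4$ and a deterministic transducer $\tau'$ over $\{0,1\}$ with the
following properties:
\begin{enumerate}
\item[\upshape(a)] For $m\in\ZZ$, there is a periodic $m$--run of $\tau'$
  if and only if $m=(n-1)l$ for an integer $n$ such that $\tau$ has a
  periodic $n$--run.
\item[\upshape(b)] The length of every cycle in $\Gamma_m(\tau')$ is
  divisible by $l$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify the alphabet $Y$ of $\tau$ with $\{1,\dots,r\}$. Choose an even
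$l\ge4$ with $l>r$, and encode $y\in Y$ by the word
$\kappa(y)=1^y0^{l-y}$. In a concatenation of such words, the factor $01$
occurs exactly at the junctions.

The states of $\tau'$ are the triples $(s,x,w)$, where $s$ is a state of
$\tau$, $x$ is in $Y$, and $w$ is a binary word of length $|w|<l$. When
$\tau'$ reads a bit $b$ in this state, it writes bit number $|w|+1$ of
$\kappa(x)$. If $|w|<l-1$, it passes to $(s,x,wb)$. If $|w|=l-1$, it
passes to $(s',x',\varnothing)$, provided that $wb=\kappa(y)$ for some $y$
and $s\go{y}{x'}s'$ is a transition of $\tau$; otherwise there is no
transition. This transducer is deterministic. Every transition raises
$|w|$ by $1$ modulo $l$, which proves (b).

Consider an $m$--run of $\tau'$. After a shift, its state at time $jl$ has
the form $(s_j,x_j,\varnothing)$. In the next $l$ steps it reads a word
$\kappa(y_j)$ and writes $\kappa(x_j)$, and
$s_j\go{y_j}{x_{j+1}}s_{j+1}$ is a transition of $\tau$. The bit written
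at time $i$ is the bit read at time $i+m$. A comparison of the factors
$01$ shows that $m=(n-1)l$ for some $n$, and then $x_{j+1}=y_{j+n}$. Thus
$(s_j,y_j)$ is an $n$--run of $\tau$. Conversely, an $n$--run of $\tau$
gives an $(n-1)l$--run of $\tau'$ by setting $x_{j+1}=y_{j+n}$. Both
constructions preserve periodicity.
\end{proof}

\begin{proof}[Proof of theorem \eqref{thm:main}]
Apply lemma \eqref{lem:tiles} to $W$ and lemma \eqref{lem:binary} to the
result. Set $M_W=M_{\tau'}$; a presentation of this module is computed by
linear algebra over the prime field. Write $h_m=h_m(\tau')$.

(\textit{i})$\implies$(\textit{ii}): By \eqref{lem:tiles}(b) and
\eqref{lem:binary}(a), the transducer $\tau'$ has no periodic $m$--run for
any $m\in\ZZ$. Hence all $h_m$ vanish by \eqref{obs:scc}, and
\eqref{prp:descent}(a) applies.

(\textit{ii})$\implies$(\textit{iii}): This holds by definition.

(\textit{iii})$\implies$(\textit{i}): Assume that $W$ admits a periodic
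tiling. By the two lemmas there is an $m\ge l$ such that $\Gamma_m(\tau')$
contains a cycle $v_0,\dots,v_{p-1}$ of distinct vertices, and $p$ is
even. Since $\tau'$ is deterministic and $m\ge1$, at most one edge leaves
each vertex, so $\Phi_mv_i=v_{i+1}$ with indices modulo $p$. The vectors
$\sum_iv_i$ and $\sum_i(-1)^iv_i$ show that $1$ and $-1$ are eigenvalues
of $\Phi_m$; hence $h_m\ne0$. On the other hand $h_1=h_2=h_3=0$, by
\eqref{lem:binary}(a) and \eqref{obs:scc}, as $l\ge4$. Now
\eqref{prp:descent}(b) shows that (\textit{iii}) fails.
\end{proof}

\begin{rmk}
The proof of \eqref{thm:formula} shows that $\Tor^{S\otimes
S}_n(B_{\tau'},S)$ has dimension $h_n+h_{n+1}$ for $n\ge1$. Hence
vanishing of $\Tor_{\ge1}$ is undecidable already over the
$9$--dimensional monomial algebra
$k[x,y]/(x,y)^2\otimes k[u,v]/(u,v)^2$, even when one of the two modules
is fixed.
\end{rmk}

The ring $R$ deforms to a reduced ring, and undecidability follows it.

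\begin{cor}
\label{cor:points}
Assume that $\operatorname{char}k\ne2$. There is a set of thirty
$k$--rational points in $\mathbb{P}^8$ such that finiteness of
G--dimension is undecidable for modules of finite length over the local
ring at the vertex of its affine cone.
\end{cor}

\begin{proof}
Equip the product ring $k^6$ with the hyperbolic form $\langle
a,b\rangle=\sum_{i\le3}a_ib_i-\sum_{i>3}a_ib_i$. The unit element
$\mathbf 1$ is isotropic. The graded subring
\[
  \widetilde A=k\mathbf 1\oplus\mathbf 1^\perp z\oplus k^6z^2\oplus
  k^6z^3\oplus\cdots\ \subseteq\ k^6[z]
\]
is free of rank $6$ over $k[z]$. Multiplication of linear forms in
$\widetilde A/(z)$ is given by the form induced on $\mathbf
1^\perp/k\mathbf 1$, which is hyperbolic of rank $4$. Hence $\widetilde
A/(z)\cong A$. The $k[z]$--linear functional $az^j\mapsto\langle
a,\mathbf 1\rangle z^{j-2}$ reduces to the coefficient of $\omega$, so it
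defines a perfect pairing on $\widetilde A$.

Set $\widetilde Q=\widetilde A\otimes_{k[z]}\widetilde A$ and $\tilde
c=\sum_i a_i\otimes a_i'$, where $(a_i)$ and $(a_i')$ are homogeneous dual
bases. Then $\tilde c$ reduces to $c$, and $(a\otimes1)\tilde c=(1\otimes
a)\tilde c$ for all $a$. Thus $\widetilde R=\widetilde Q/(\tilde c)$ is
the cokernel of a homogeneous map $\widetilde A\to\widetilde Q$ of free
$k[z]$--modules that is injective modulo $z$. It follows that $\widetilde
R$ is free of rank $30$ over $k[z]$ with $\widetilde R/(z)\cong R$; in
particular, it is generated by nine linear forms. The ring $\widetilde
R[z^{-1}]$ is a torsion-free quotient of $k[z,z^{-1}]^{36}$, so it is a
product of thirty of the factors. Hence $\widetilde R$ is the homogeneous
coordinate ring of thirty rational points in $\mathbb{P}^8$.

Let $O$ be its localization at the irrelevant ideal. As $z$ is
$O$--regular, one has $\Gdim_OM=\Gdim_RM+1$ for every $R$--module $M\ne0$
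by \cite[thm.~(2.2.8)]{Ch}. Now apply \eqref{cor:undec}.
\end{proof}

We close the section by showing that, for finite rings, the Loewy length
in theorem \eqref{thm:main} cannot be lowered. The periodicity argument is
the one used by Lyle in the proof of \cite[thm.~4.1]{Ly}.

\begin{prp}
\label{prp:cube}
Let $(O,\m)$ be a finite commutative local ring with $\m^3=0$. Total
reflexivity of finitely generated $O$--modules is decidable.
\end{prp}

\begin{proof}
If $O$ is Gorenstein, then every module is totally reflexive. Otherwise,
compute the minimal syzygies $\Omega^nM$ for $n=1,2,\dots$, and stop as
soon as $\Ext^n_O(M,O)\ne0$ or $\Omega^nM\cong\Omega^mM$ for some $m<n$.
If a non-zero Ext module has appeared, then $M$ is not totally reflexive.
If not, then $\Omega^mM$ is a cokernel in a periodic exact complex of free
modules with exact dual, so $M$ has finite G--dimension and is totally
reflexive.

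The procedure stops. Indeed, if $\Ext^{\ge1}_O(M,O)=0$, then the Betti
numbers of $M$ are eventually constant by \cite[sec.~2]{HSV}, and there
are only finitely many $O$--modules with a given number of generators.
\end{proof}

\section{Prescribed vanishing}
\label{sec:pattern}

In this section, the field $k$ is not algebraic over a finite field. A set
$\Lambda$ of positive integers is \emph{decidable in linear space} if some
deterministic Turing machine decides whether $l\in\Lambda$ using $O(l)$
tape cells. The bound is linear in $l$ itself, not in its number of
digits.

\begin{thm}
\label{thm:pattern}
Let $N_+$ and $N_-$ be sets of positive integers that are decidable in
linear space and have no isolated elements. There exist a finite
dimensional commutative local $k$--algebra $R'$ and an $R'$--module $M$
such that the following hold for $n\ge1$:
\begin{enumerate}
\item[\upshape(a)] $\Ext^n_{R'}(M,R')\ne0$ if and only if $n\in N_+$.
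\item[\upshape(b)] $\Ext^n_{R'}(\Tr M,R')\ne0$ if and only if $n\in N_-$.
\end{enumerate}
\end{thm}

An $n$--run of period $p$ is also an $(n+p)$--run, so the mere existence
of runs cannot single out the desired degrees. This is overcome by a
choice of weights in lemma \eqref{lem:weights}, which is the main step of
the proof. First we put the Turing machine in a convenient form.

Let $\Theta$ be a finite alphabet. A partial, length preserving function
$f$ on the non-empty words over $\Theta$ is called \emph{regular} if its
graph, viewed as a set of words over $\Theta\times\Theta$, is accepted by
a finite automaton.

\begin{lem}
\label{lem:clock}
If $\Lambda$ is decidable in linear space, then there is a regular
function $f$ without fixed points that has a periodic point of length $l$
if and only if $l\in\Lambda$.
\end{lem}

\begin{proof}
After enlarging the tape alphabet, we may assume that the machine works on
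exactly $l$ cells. Its configurations are then words of length $l$ over an
alphabet with $b\ge2$ letters, which also record the head, the state and
the two ends of the tape. Let $\iota_l$ be the initial configuration, and
let $\nu$ be the partial function that performs one step and fixes the
accepting configurations. The function $\nu$ is regular, and the initial
and the accepting configurations form regular languages.

Add a second track that holds an integer $0\le v<b^l$ in base $b$, and set
\[
  f(w,v)=\begin{cases}
    (\nu(w),v+1)&\text{if } v<b^l-1\text{ and $\nu(w)$ is defined},\\
    (\iota_l,0)&\text{if } v=b^l-1\text{ and $w$ is accepting}.
  \end{cases}
\]
Addition of $1$ is a regular function, so $f$ is regular by the closure
properties of regular languages. It has no fixed point, as it changes $v$.
A periodic orbit must pass through $(\iota_l,0)$, so one exists if and
only if $\nu^{b^l-1}(\iota_l)$ is defined and accepting. There are at most
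$b^l$ configurations, so this happens exactly when the machine accepts
$l$.
\end{proof}

The weights $\gamma_0$ and $\gamma_1$ below behave like the loop weight in
the Temperley--Lieb calculus: they are added up only when the marker just
written is the next one to be read.

\begin{lem}
\label{lem:weights}
If $\Lambda$ is decidable in linear space, then there is a transducer
$\tau$ such that the following hold for $n\in\ZZ$:
\begin{enumerate}
\item[\upshape(a)] If $n-1\in\Lambda$, then $1$ and $-1$ are eigenvalues
  of $\Phi_n(\tau)$.
\item[\upshape(b)] If $n-1\notin\Lambda$, then no eigenvalue of
  $\Phi_n(\tau)$ in the algebraic closure of $k$ is a root of unity.
\end{enumerate}
\end{lem}

\begin{proof}
If $k$ has characteristic $0$, set $t=2$; otherwise let $t\in k$ be
transcendental over the prime field. Set
\[
  q=\frac{1+t}{1+t^2},\qquad \gamma_0=\frac1t,\qquad
  \gamma_1=1-\frac1t .
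\]
Neither $q$ nor $q^{-1}$ is integral over the prime ring. For the
$t$--adic valuation on the subfield generated by $t$, the element $q$ has
value $0$, while $\gamma_0$ and $\gamma_1$ have value $-1$.

Let $f$ be as in \eqref{lem:clock}, with alphabet $\Theta$. Choose a
deterministic finite automaton over $\Theta\times\Theta$ that accepts the
graph of $f$; let $s_0$ be its initial state and $\delta$ its transition
function. The alphabet of $\tau$ consists of $\Theta$ and two
\emph{markers} $\#_0$ and $\#_1$. Its states are the triples
$(s,\varepsilon,a)$, where $s$ is a state of the automaton,
$\varepsilon\in\{1,-1\}\subset\ZZ$ and $a\in\{0,1\}$. Its transitions are
\begin{align*}
  (s,\varepsilon,a)&\go{x}{x'}(\delta(s,x,x'),\varepsilon,a)
    &&\text{of weight $q^\varepsilon$, for $x,x'\in\Theta$;}\\
  (s,\varepsilon,a)&\go{\#_a}{\#_b}(s_0,-\varepsilon,b)
    &&\text{of weight $\gamma_b$, for $s$ accepting and $b\in\{0,1\}$.}
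\end{align*}

(a): For a periodic point $w$ of $f$ of length $n-1$, set
\[
  e(w,\varepsilon)=\sum_{a=0}^1\gamma_a\,(s_0,\varepsilon,a)\otimes w\#_a .
\]
Apply $\Phi_n$ to this vector $n$ times. The first $n-1$ steps read $w$
and write an arbitrary word $w'$. The last step reads the marker, and it
is possible only for $w'=f(w)$. Since $\gamma_0+\gamma_1=1$, we get
\[
  \Phi_n^n\,e(w,\varepsilon)=q^{\varepsilon(n-1)}\,e(f(w),-\varepsilon).
\]
Let $p$ be the least period of $(w,1)$ under
$(w,\varepsilon)\mapsto(f(w),-\varepsilon)$, and set $e=e(w,1)$. As $p$ is
even, the powers of $q$ cancel and $\Phi_n^{pn}e=e$. For $\zeta=\pm1$ the
vector $e_\zeta=\sum_{i=0}^{pn-1}\zeta^i\Phi_n^ie$ therefore satisfies
$\Phi_ne_\zeta=\zeta e_\zeta$. It is non-zero, because for $0<i<pn$ no
basis vector occurs in both $e$ and $\Phi_n^ie$: either the marker is in
another position, or the pair $(w,\varepsilon)$ is different.

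(b): The argument has two steps.

$\mathbf{1^\circ}$ We show that only finitely many periodic $n$--runs
contain a marker. In such a run, let $(j_i)_{i\in\ZZ}$ be the positions of
the markers, in increasing order. Let $\#_{a_i}$ be the letter at $j_i$,
and let $w_i$ be the word strictly between $j_i$ and $j_{i+1}$. A
transition reads a marker if and only if it writes one, so there is an
integer $m$ with $|m|\le|n|$ and $j_i+n=j_{i+m}$ for all $i$. The form of
the transitions gives
\[
  w_{i+m}=f(w_i)\qquad\text{and}\qquad a_{i+m}=a_{i+1}.
\]
The case $m=0$ is excluded, as $f$ has no fixed point. The case $m=1$ is
also excluded, as $w_i$ would be a periodic point of length $n-1$. Hence
the sequence $(a_i)$ has period $|m-1|>0$. The words $w_i$ have length
less than $|n|$, and they are periodic points of $f$ because the run is
periodic. As $f$ permutes its periodic points, $|m|$ consecutive words
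determine all the others. The signs $\varepsilon$ alternate at the
markers, and the states of the automaton are determined by the words. Thus
there are finitely many such runs up to shift, and each has finitely many
shifts.

$\mathbf{2^\circ}$ By \eqref{obs:scc} it suffices to consider one strongly
connected component of $\Gamma_n(\tau)$.

Assume first that none of its edges comes from a transition that reads a
marker. Then $\varepsilon$ is constant on the component, and its block is
$q^\varepsilon$ times a matrix over the prime ring. If a root of unity
were an eigenvalue, then $q^{-\varepsilon}$ would be integral over the
prime ring, which it is not.

Assume next that some edge does. In a strongly connected graph that is not
a single cycle, infinitely many periodic walks pass through any given
edge. By $1^\circ$ the component is therefore a single cycle. The product
of its weights is $q^r\gamma_0^i\gamma_1^j$ with $r\in\ZZ$, $i,j\ge0$ and
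$i+j\ge1$. This element has negative valuation, so none of its roots is a
root of unity.
\end{proof}

\begin{proof}[Proof of theorem \eqref{thm:pattern}]
The proof has three steps. In the first two we assume $N_-=\varnothing$.

$\mathbf{1^\circ}$ The set $\Lambda=\{l\mid l\in N_+\text{ and }l+1\in
N_+\}$ is decidable in linear space, and $N_+=\Lambda\cup(\Lambda+1)$, as
$N_+$ has no isolated elements. Let $\tau$, with alphabet $Y_0$, be the
transducer from \eqref{lem:weights}. We add a track that tells left from
right.

Define transducers $\sigma_0$ and $\rho_0$ over $\ZZ/3$, with sets of
states $\ZZ/3$ and $(\ZZ/3)^2$, by the following transitions of weight
$1$:
\[
  \sigma_0\colon\ i\go{i}{i}i+1,\qquad\qquad
  \rho_0\colon\ (i,r)\go{i}{i+r}(i+1,r).
\]
For each $n\in\ZZ$, the composite $\rho_0\sigma_0$ has exactly one
$n$--run up to shift; it has $r\equiv n$ and period $3$. By
\eqref{obs:scc} the non-zero eigenvalues of $\Phi_n(\rho_0\sigma_0)$ are
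the cube roots of unity. The composite $\rho_0\sigma_0^t$ has no run at
all, as the letters read would have to both increase and decrease by $1$
in each step. Hence $\Phi_n(\rho_0\sigma_0^t)$ is nilpotent.

The \emph{product} of two transducers has the product alphabet, the
product set of states, and the products of the weights; its operator
$\Phi_n$ is the tensor product of those of the factors. Let $\mathrm{id}$
be the transducer over $Y_0$ that has one state and copies each letter.
Over $Y=Y_0\times\ZZ/3$ set
\[
  \rho=\tau\times\rho_0\qquad\text{and}\qquad
  \sigma=\mathrm{id}\times\sigma_0 .
\]
Then $\rho\sigma=\tau\times\rho_0\sigma_0$ and
$\rho\sigma^t=\tau\times\rho_0\sigma_0^t$. In view of
\eqref{lem:weights}, the following hold for all $n\in\ZZ$:
\[
  \tag{$\star$}
  h_n(\rho\sigma^t)=0,\qquad\text{and}\qquad
  h_n(\rho\sigma)\ne0\iff n-1\in\Lambda .
\]

$\mathbf{2^\circ}$ Let $Q$ be the Gorenstein ring attached to $Y$. Set
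$T=X_{\sigma^t}^{\op}$, so that $T^\vee\cong X_\sigma^{\op}$, and let $R'$
be the trivial extension $Q\ltimes T$. Let $G$ be a complete resolution of
$X_\rho$ over $Q$, and set $C=R'\otimes_QG$. As a $Q$--module $R'$ is
$Q\oplus T$, so \eqref{pg:tate} yields
\[
  \operatorname{H}_n(C)\cong\TTor^Q_n(X_\rho,T)\quad\text{and}\quad
  \operatorname{H}^n(\Hom_{R'}(C,R'))\cong\TTor^Q_n(X_\rho,T^\vee)^\vee .
\]
By corollary \eqref{cor:comp} and ($\star$), the complex $C$ is exact, and
$\operatorname{H}^n(\Hom_{R'}(C,R'))$ is non-zero exactly for
$n\in\Lambda\cup(\Lambda+1)=N_+$.

Set $M=\Coker(C_1\to C_0)$. As $C_{\ge0}$ is a free resolution of $M$,
part (a) holds. The complex $\Hom_{R'}(C,R')$ is exact in cohomological
degrees $n\le0$, so its part in degrees $n\le1$ is a free resolution of
$\Tr M$. Therefore,
\[
  \Ext^n_{R'}(\Tr M,R')\cong\operatorname{H}_{1-n}(C)=0
  \quad\text{for all } n\ge1,
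\]
which is part (b) for $N_-=\varnothing$.

$\mathbf{3^\circ}$ In the general case, let $(R_+,M_+)$ and $(R_-,M_-)$ be
the pairs just constructed for the sets $N_+$ and $N_-$. Set
\[
  R'=R_+\otimes R_-\qquad\text{and}\qquad
  M=(M_+\otimes R_-)\oplus(R_+\otimes\Tr M_-).
\]
The ring $R'$ is local, and it is free over $R_+$ and over $R_-$. Up to
free summands, $\Tr M$ is $(\Tr M_+\otimes R_-)\oplus(R_+\otimes M_-)$.
Now (a) and (b) follow by flat base change.
\end{proof}

\begin{rmk}
Some restrictions on $N_+$ and $N_-$ are needed. For a finite dimensional
$\mathbb{Q}$--algebra, the bar resolution shows that these sets are
decidable in exponential time. Further, the rings constructed above are
standard graded and the modules are graded, and in this setting a single
condition cannot fail alone, by \cite[prop.~2.1]{JS06}. We do not know
whether a single condition can fail alone over a commutative artinian ring
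without a grading. Nor do we know whether theorem \eqref{thm:pattern},
like theorem \eqref{thm:main}, holds over finite fields.
\end{rmk}

\end{document}
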